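\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools,booktabs,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
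\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Dol}{\operatorname{Dol}}

\title[Formality through the middle dimension]
{Compact quaternion-K\"ahler manifolds are formal through the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every compact quaternion-K\"ahler manifold of dimension
$4n\geq8$ is formal through degree $2n$. In particular, its Massey
products of all lengths vanish in that range. The new case is negative
scalar curvature, the remaining case of the formality problem for
special holonomy. It follows that each special holonomy group forces
formality through the middle dimension, and the known nonformal $G_2$
and $\Spin(7)$ manifolds show that this uniform bound is optimal.
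The twistor space has no K\"ahler metric at our disposal. We show
instead that the Hodge filtration, reweighted by the contact structure,
has a degenerate spectral sequence, and we use it to split the de Rham
algebra of the base. Full formality in negative scalar curvature
remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The formality problem for special holonomy asks which groups on
Berger's list force the rational homotopy type of a compact manifold
to be determined by its cohomology ring. It is posed for simply
connected manifolds in~\cite[Conjecture~2]{AK} and~\cite{Taimanov}.
Deligne, Griffiths, Morgan and Sullivan~\cite{DGMS} gave a positive
answer for the subgroups of $\mathrm U(n)$. Amann and
Kapovitch~\cite{AK} did so for $\Sp(n)\Sp(1)$ in positive scalar
curvature. The answer is negative for $G_2$, by
Mart\'in-Merch\'an~\cite{MM}, and for $\Spin(7)$, by
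Bazaikin~\cite{Bazaikin} and a note posted by
Milivojevi\'c~\cite{Note}.

This leaves the quaternion-K\"ahler manifolds of negative scalar
curvature. The counterexamples also raise a second question: how much
formality is common to all special holonomy groups? We prove a general
theorem for the remaining manifolds and use it to answer this question.

Call a space \emph{formal through degree $N$} if its Sullivan model
admits a morphism to $(H^*/H^{>N},0)$ inducing the quotient map on
cohomology. A Riemannian manifold of dimension $4n\geq8$ is
\emph{quaternion-K\"ahler} if its holonomy lies in $\Sp(n)\Sp(1)$.

\begin{theorem}\label{thm:main}
Every compact quaternion-K\"ahler manifold of dimension $4n\geq8$ is
formal through degree $2n$ over $\Q$. In particular, every defined
Massey product of degree at most $2n$, of any length, contains zero.
\end{theorem}

There is no hypothesis on the fundamental group. The theorem therefore
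applies to the known compact examples of negative scalar curvature,
which are locally symmetric. It appears to be new even for
quaternionic hyperbolic manifolds.

\begin{corollary}\label{cor:all}
Let $M$ be a compact Riemannian manifold of dimension $m$. Suppose that
its holonomy lies in $\mathrm U(m/2)$, or lies in $\Sp(m/4)\Sp(1)$ with
$m\geq8$, or equals $G_2$ or $\Spin(7)$. Then $M$ is formal through
degree $\lceil m/2\rceil$. For both exceptional groups there are simply
connected examples that are not formal through degree
$\lceil m/2\rceil+1$.
\end{corollary}

The proof also gives a vanishing result with no restriction on the degree.

\begin{theorem}\label{thm:triple}
On a compact quaternion-K\"ahler manifold, a defined real triple Massey
product contains zero whenever two of its entries are represented by
pointwise $\Sp(1)$-invariant harmonic forms.
\end{theorem}

In positive scalar curvature the twistor space $\pi:Z\to M$ is
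K\"ahler~\cite{Salamon}, and its formality descends to $M$
\cite{AK,MSZ}. In negative scalar curvature the corresponding metric
is indefinite, so K\"ahler Hodge theory does not apply. Eastwood and
Singer~\cite{ES} showed that the Fr\"olicher spectral sequence of the
twistor space of a four-manifold need not even degenerate.

We replace the Hodge filtration by the filtration in which the
holomorphic contact form counts twice, as in Rumin's
complex~\cite{Rumin}. Theorem~\ref{thm:degeneration} shows that its
spectral sequence degenerates and computes the filtration induced on
cohomology. The reason is that Kostant's Laplacian
formula~\cite{Kostant} remains valid on $Z$ when $M$ is not locally
symmetric: the extra curvature terms are exactly those of an operator
that is homotopic to zero.

Pullback and fiber integration carry this filtration to two opposite
filtrations on $M$. They split the de Rham algebra into modules over an
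algebra $J$ that realizes the $\Sp(1)$-invariant classes. Each further
summand has two models with zero differential, and the Euler class of
the twistor fibration acts on them with opposite signs. Averaging the
two models produces the derivation in Sullivan's criterion for
formality.

We do not prove full formality in negative scalar curvature, and we
have no counterexample to it. Our notion of partial formality differs
from the $s$-formality of Fern\'andez and Mu\~noz~\cite{FM}, which
imposes conditions in every degree. Their middle-dimension theorem
therefore does not upgrade Theorem~\ref{thm:main}. For $n=2$ that
theorem already follows from $b_1=0$ in negative scalar curvature, and
the new information is in Theorem~\ref{thm:triple}.

Section~\ref{sec:algebra} contains the algebraic criterion.
Sections~\ref{sec:twistor} and~\ref{sec:contact} develop the Hodge
theory of $Z$. Section~\ref{sec:splitting} verifies the hypotheses of
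the criterion, and Section~\ref{sec:proofs} deduces the results stated
above. Appendix~\ref{sec:fiber} contains a calculation on a twistor fiber.

Manifolds are connected and have no boundary. Forms and cohomology
have complex coefficients unless another field is named.

\section{Formality from an anticommuting isomorphism}\label{sec:algebra}
We refer to~\cite{FHT} for Sullivan algebras and semifree modules.
For a commutative differential graded algebra (cdga) $J$, let $\cD(J)$
be the derived category of its differential graded modules.

Formality through degree $N$ is defined for a cdga as it is for a
space, and does not depend on the Sullivan model. It implies
$(N-1)$-formality in the sense of~\cite{Macinic,Suciu}. Hence it implies
that Massey products vanish in degrees at most $N$
\cite[Proposition~3.15]{Suciu}.

Let $S=\Lambda V$ be a minimal Sullivan algebra with finitely many
generators, all of degrees between $2$ and $N-1$. For an $S$-module
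$X$, let $\Der(S,X)$ be the complex of derivations. A class in
$H^0\Der(S,X)$ induces a linear map $H(S)\to H(X)$, naturally in $X$.

\begin{lemma}\label{lem:lift}
The functor $H^0\Der(S,-)$ descends to $\cD(S)$. If $X\to Y$ is an
isomorphism on $H^{\leq N}$, then $H^0\Der(S,X)\to H^0\Der(S,Y)$ is onto.
\end{lemma}
\begin{proof}
Since $dV^i\subset\Lambda V^{<i}$, the derivations vanishing on
$V^{<i}$ form a subcomplex. These subcomplexes give a finite filtration
with quotients $\Hom(V^i,X)$, so quasi-isomorphisms are preserved.
In the second assertion, the cone $C$ has no cohomology below degree
$N$. Thus $H^0\Hom(V^i,C)=0$ for every $i$, and $H^0\Der(S,C)=0$.
\end{proof}

The next lemma is a truncated infinitesimal version of Sullivan's
criterion~\cite[Section~12]{Sullivan}. We write $\deg$ for the
derivation of a graded algebra that multiplies each element by its degree.

\begin{lemma}\label{lem:euler}
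Let $\Lambda V$ be a minimal Sullivan algebra of finite type over a
field of characteristic zero, with $V=V^{\geq2}$. It is formal through
degree $N$ if and only if $S=\Lambda V^{<N}$ has a degree-zero
derivation $\theta$ that commutes with $d$ and acts as multiplication
by $i$ on $H^i(S)$ for all $i\leq N$. This property is unchanged by
extension of the field.
\end{lemma}
\begin{proof}
Let $g:\Lambda V\to H/H^{>N}$ induce the quotient map. By
Lemma~\ref{lem:lift}, the derivation $\deg\circ g|_S$ lifts along $g$ up
to homotopy. The lift $\theta$ takes values in $S$ for degree reasons.
It has the required action because $g$ is injective on $H^{\leq N}(S)$.

Conversely, suppose $\theta$ is given. We show by induction that its
eigenvalues on $S^i$ are integers $\geq i$. For decomposable elements,
and hence for coboundaries, this follows from the induction hypothesis.
This suffices if $i\geq N$. If $i<N$, it holds on $H^i(S)$ by
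assumption. Finally, $d$ embeds $S^i/\ker d$ in the decomposable
elements of degree $i+1$, whose factors have degree less than $i$.

The generalized eigenspaces thus give a multiplicative decomposition
$S=\bigoplus_{w\geq i}S^i_w$ with $dS^i_w\subset S^{i+1}_w$.
Elements of $S^i_i$ are closed. Send them to their classes in
$H/H^{>N}$, and send $S^i_w$ to zero for $w>i$. This is a cdga morphism
$g$, and it sends every cocycle to its class. In degree $N$, the map
$g$ on $S^N$ and the class map on the cocycles of $\Lambda V$ agree
where both are defined. Choose a common linear extension to
$(\Lambda V)^N=S^N\oplus V^N$ and put $g(V^{>N})=0$. This gives the
required morphism on $\Lambda V$.

The conditions on $\theta$ are inhomogeneous linear equations, which
proves the last assertion.
\end{proof}

Milivojevi\'c, Stelzig and Zoller~\cite[Theorem~2]{MSZ} showed that
formality descends along a morphism with a derived module retraction.
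We use the same idea, and obtain the retraction by averaging.

\begin{proposition}\label{prop:criterion}
Let $n\geq2$. Let $J\to A$ be a morphism of cdgas, both with
finite-dimensional cohomology, $H^0=\C$ and $H^1=0$. Let $\phi:J\to P$
be a morphism to a cdga with zero differential, and let $x\in P^2$.
Let $L_-$ and $L_+$ be $P$-modules with zero differential, concentrated
in degrees $\geq n$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the map $H(J)\oplus H(J)[-2]\to P$,
$(a,b)\mapsto\phi(a)+x\phi(b)$, is bijective in degrees at most $2n$;
\item $J\to A$ extends to an isomorphism $J\oplus L_-\to A$ in $\cD(J)$;
\item there is an isomorphism $\gamma:L_-\to L_+$ in $\cD(J)$ such that
$\gamma x=-x\gamma$.
\end{enumerate}
Then $A$ is formal through degree $2n$.
\end{proposition}
\begin{proof}
Replace $J$ by its minimal model $\Lambda V$. Let
$\psi_-:\cE=J\otimes U\to L_-$ be a minimal semifree resolution. Then
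$U$ has finite type, $U=U^{\geq n}$ and $U^n=H^n(\cE)$. Since $\cE$ is
semifree, $\gamma\psi_-$ is represented by a module map
$\psi_+:\cE\to L_+$. Similarly, (ii) is represented by a
quasi-isomorphism $J\oplus\cE\to A$.

Form the square-zero extensions $R=J\oplus\cE$ and
$\widetilde P=P\oplus L_-\oplus L_+$, and the cdga morphism
\[
 f:R\longrightarrow\widetilde P,\qquad
 f(a,e)=(\phi a,\psi_-e,\psi_+e).
\]
The $R$-linear map $\chi:R\oplus R[-2]\to\widetilde P$ given by
$\chi(r,r')=f(r)+xf(r')$ sends $\cE\oplus\cE[-2]$ into $L_-\oplus L_+$.
By (iii), $\psi_+^{-1}x\psi_+=-\psi_-^{-1}x\psi_-$. Therefore
\begin{equation}\label{eq:average}
 \tfrac12(\psi_-^{-1},\psi_+^{-1})\circ\chi
 =\mathrm{pr}_1:\cE\oplus\cE[-2]\longrightarrow\cE
\end{equation}
in $\cD(J)$. The same identity holds in $\cD(R)$ by restriction along
$R\to J$.

Define an $R$-module $X$ by the exact sequence
\[
 0\longrightarrow\cE\oplus\cE[-2]
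 \xrightarrow{(\mathrm{incl},-\chi)}
 (R\oplus R[-2])\oplus(L_-\oplus L_+)
 \longrightarrow X\longrightarrow0.
\]
By~\eqref{eq:average} and the associated exact triangle, there is a
morphism $\lambda:X\to R$ in $\cD(R)$ that restricts to the identity on
the first copy of $R$. The map $\chi$ and the inclusion of
$L_-\oplus L_+$ induce a map $X\to\widetilde P$. It is the identity on
$L_-\oplus L_+$ and induces the map in (i) on the cohomology of the
quotients. Hence it is an isomorphism on $H^{\leq2n}$.

Now let $S=J\otimes\Lambda U$ be the symmetric algebra of $\cE$ over
$J$. It is a minimal Sullivan algebra, graded by word length in $U$.
Let $\varpi:S\to R$ be the quotient by words of length at least two.
Let $S'\subset S$ be generated by the generators of degree less than
$2n$. By Lemma~\ref{lem:lift}, the derivation
$\deg\circ f\varpi|_{S'}$ lifts to $X$ up to homotopy. Applying
$\lambda$ gives a derivation $S'\to R$ that commutes with $d$ and
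induces $i\varpi_*$ on $H^i(S')$ for $i\leq2n$.

The component of this derivation that preserves word length has the
same two properties. It sends $V^{<2n}$ into $J$ and $U^{<2n}$ into
$\cE$. It therefore defines a derivation $\theta$ of $S'$ commuting
with $d$. On the part of $H^i(S')$ of length at most one, $\varpi_*$ is
injective for $i\leq2n$, so $\theta$ acts there as $i$. The only longer
words of degree at most $2n$ lie in $U^n\cdot U^n$, where $\theta$ acts
as $2n$. By Lemma~\ref{lem:euler}, $S$ is formal through degree $2n$.

The cdga morphism $S\to A$ is bijective on $H^{<2n}$ and onto on
$H^{2n}$. It thus extends to a Sullivan model $S\otimes\Lambda Y\to A$
with $Y=Y^{\geq2n-1}$, where $dY^{2n-1}$ consists of cocycles of $S$
that become exact in $A$. Extend the composite
\[
 S\longrightarrow H(S)/H^{>2n}(S)\longrightarrow H(A)/H^{>2n}(A)
\]
by sending $Y$ to zero. This is a cdga morphism. It induces the
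quotient map because $H^{\leq2n}(S)\to H^{\leq2n}(A)$ is onto.
\end{proof}

\section{The twistor space and its Casimir operator}\label{sec:twistor}
In Sections~\ref{sec:twistor}--\ref{sec:splitting}, $M$ is a compact
quaternion-K\"ahler manifold of dimension $4n\geq8$ with negative
scalar curvature.

\subsection{Weights of harmonic forms}
Let $\sH=\C^2$ and $\sE=\C^{2n}$ be the standard representations of
$\Sp(1)$ and $\Sp(n)$. A form has \emph{weight $k$} if its values lie
in the $\Sym^k\sH$-isotypic component. Write $\Omega^s_k$ for the
$s$-forms of weight $k$. This space is zero unless $k\leq s$ and
$k\equiv s\pmod2$. The Hodge Laplacian preserves weights, so
$H^s(M)=\bigoplus_kH^s_k$. We put $H_k=\bigoplus_sH^s_k$ and define
$H_{\leq k}$ and $H_{\geq k}$ accordingly.

We use the following theorem of Semmelmann and Weingart~\cite{SW}.
Let $\Lambda^{a,b}_{\rm top}\sE$ be the highest component of
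$\Lambda^a\sE\otimes\Lambda^b\sE$, where $n\geq a\geq b\geq0$. Then
harmonic forms on $M$ have components only in the representations
\[
 \Lambda^{a,a}_{\rm top}\sE
 \qquad\text{and}\qquad
 \Sym^{2n-a-b}\sH\otimes\Lambda^{a,b}_{\rm top}\sE .
\]
If the second representation occurs in degree $s$, then $a+b\leq s$.
Applying the Hodge star gives $a+b\leq4n-s$ as well. Hence
\begin{equation}\label{eq:range}
 k>0,\quad H^s_k\neq0
 \qquad\Longrightarrow\qquad
 \frac{s-k}2\leq n\leq\frac{s+k}2 .
\end{equation}
In particular, classes of positive weight have degree at least $n$,
and $H^1(M)=0$.

\subsection{Frames and structure equations}
Let $Q\to M$ be the bundle of adapted frames, with group
$K=\Sp(n)\Sp(1)$. Let $\g=\mathfrak k\oplus\p$ be the complexified
Cartan decomposition of $\mathfrak{sp}(n,1)$, so that
$\p=\sH\otimes\sE$. Denote the weights of $\sH$ by $\pm e_0$ and those
of $\sE$ by $\pm e_1,\dots,\pm e_n$. Normalize the invariant form
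$\langle\,,\rangle$ on $\g$ so that the $e_i$ are orthonormal.

The fundamental and standard horizontal vector fields assign to each
$X\in\g$ a complex vector field $\hat X$ on $Q$. After scaling the
metric, the curvature is that of quaternionic hyperbolic space plus a
tensor $W$ given by a section of $\Sym^4\sE$; see \cite{Salamon} or
\cite[Section~2]{SW}. Thus
\begin{equation}\label{eq:bracket}
 [\hat X,\hat Y]=\widehat{[X,Y]}-\widehat{W(X,Y)} .
\end{equation}
Here $W$ vanishes if either argument lies in $\mathfrak k$. For
$X,Y\in\p$,
\[
 W(X,Y)=\sum_{s,t}w^{st}\langle[A_s,X],Y\rangle A_t ,
\]
where $(A_s)$ is a basis of $\mathfrak{sp}(n)_\C=\Sym^2\sE$ and the
function $w$ takes values in $\Sym^4\sE\subset\Sym^2(\Sym^2\sE)$.

The coefficient of $e_0$ grades $\g$ as
$\g_{-2}\oplus\dots\oplus\g_2$. The spaces $\g_{\pm2}$ are lines, and
$\g_{\pm1}\cong\sE$ under $\Sp(n)$. The subalgebra $\g_0$ corresponds
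to $K_0=\Sp(n)\mathrm U(1)$. The twistor space is the sphere bundle
$\pi:Z=Q/K_0\to M$, and its vectors of type $(0,1)$ are given by
$\n=\g_1\oplus\g_2$.

Forms on $Z$ are the $K_0$-equivariant functions $Q\to\Lambda\g^*$
annihilated by contraction with $\g_0$. Forms on $M$ have the same
description with $K$ and $\mathfrak k$. Let $(X_i)$ be a basis of $\g$
adapted to the grading, and let $(X^i)$ be its dual basis for
$\langle\,,\rangle$. Write $\varepsilon^i$ for exterior multiplication
by the covector dual to $X_i$, and $\iota$ for contraction. Since $W$
takes values in $\g_0\cap\mathfrak k$, on both kinds of forms we have
\begin{equation}\label{eq:d}
 d=\sum_i\varepsilon^i\hat X_i+d_\g ,
\end{equation}
where $d_\g$ is the Chevalley--Eilenberg differential of $\Lambda\g^*$.

\subsection{An operator homotopic to zero}
The operator $\delta=\sum_i\iota(X^i)\hat X_i$ commutes with $K$ and
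anticommutes with contractions. It therefore acts on the forms of both
$M$ and $Z$. Let $\rho$ denote the action of $\mathfrak{sp}(n)_\C$ on
the values of a function, and set
\[
 \Box=d\delta+\delta d,\qquad
 \cC=\sum_i\hat X_i\hat X^i,\qquad
 q=-\sum_{s,t}w^{st}\rho(A_s)\rho(A_t).
\]

\begin{lemma}\label{lem:box}
On the forms of $M$ and of $Z$ one has $\Box=\cC+q$. This operator
commutes with $d$, with $\pi^*$ and with fiber integration $\pi_*$.
On $M$ it is a nonzero multiple of the Hodge Laplacian.
\end{lemma}
\begin{proof}
From~\eqref{eq:d} and Cartan's formula for $d_\g$,
\[
 \Box=\cC+\sum_{i,j}\varepsilon^i\iota(X^j)[\hat X_i,\hat X_j]
      +\sum_{i,j}\varepsilon^i\iota([X_i,X^j])\hat X_j .
\]
Insert~\eqref{eq:bracket}. The terms without $W$ in the two sums cancel
by invariance of $\sum_jX^j\otimes X_j$. On our equivariant functions,
\[
 \hat A_t=-\rho(A_t),\qquad
 \sum_{X_i\in\p}\varepsilon^i\iota([A_s,X_i])=-\rho(A_s).
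\]
The remaining term is therefore $q$.

Commutation with $d$ and $\pi^*$ follows from the definition. Up to a
constant, $\pi_*$ takes the coefficient of the vertical area form and
averages it over $K$. Both steps commute with $\cC$ and with $q$.
On $M$, the operator $\delta$ is a nonzero multiple of $d^*$.
\end{proof}

\subsection{Kostant's formula in the presence of curvature}
Let $\Lambda^j_0(p)$ be the irreducible $K_0$-module of highest weight
$pe_0+e_1+\dots+e_j$, where $0\leq j\leq n$ and $j\equiv p\pmod2$.
For a sum $\sU$ of such modules, let $\Dol(\sU)$ be the Dolbeault
complex of the associated bundle on $Z$. It consists of the
$K_0$-equivariant functions $Q\to\Lambda\n^*\otimes\sU$, with
differential
\[
 \bar\partial=\sum_{X_a\in\n}\varepsilon^a\hat X_a+d_\n .
\]
We define $\Box$ on this complex by the formula $\cC+q$.

\begin{proposition}\label{prop:kostant}
On the cohomology of $\Dol(\Lambda^j_0(p))$, the operator $\Box$ acts
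as the scalar
\[
 c(j,p)=(j-p)(2n+2-j-p).
\]
\end{proposition}
\begin{proof}
Indices $a,b$ refer to the basis of $\n$. Put
$\varrho=\sum_{i=0}^n(n+1-i)e_i$. Kostant's
formula~\cite[Theorem~5.7]{Kostant} says the following. There is a
$\g_0$-equivariant endomorphism $\partial_0$ of $\Lambda\n^*$ of degree
$-1$ such that, for every finite-dimensional $\g$-module $\mathsf N$,
the operator $h=\sum_a\iota(X_a)X^a+\partial_0$ satisfies
\begin{equation}\label{eq:kostant}
 2(\bar\partial h+h\bar\partial)=\cC-\langle\mu+2\varrho,\mu\rangle
\end{equation}
on the $\g_0$-isotypic part of $\Lambda\n^*\otimes\mathsf N$ of highest
weight $\mu$. The last term is the diagonal action of an element of
$U(\g_0)$, namely its Casimir element plus a central element of $\g_0$.
Finite-dimensional modules separate the elements of $U(\g)$, so
\eqref{eq:kostant} is an identity in $U(\g)\otimes\End\Lambda\n^*$.
For $\Dol(\sU)$, the relevant $\mu$ is the highest weight
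$-pe_0+e_1+\dots+e_j$ of $\sU^*$, and
\[
 \langle\mu+2\varrho,\mu\rangle=j(2n+2-j)-p(2n+2-p)=c(j,p).
\]

Write the difference of the two sides of~\eqref{eq:kostant} in the
tensor algebra of $\g$. It has degree two and vanishes in $U(\g)$.
It is therefore a linear combination of the relations $XY-YX-[X,Y]$,
with coefficients determined by its quadratic part
\[
 2\sum_{a,b}\varepsilon^a\iota(X_b)(X_aX^b-X^bX_a)
 -\sum_a(X_aX^a-X^aX_a).
\]
Substitute the vector fields $\hat X$ and use~\eqref{eq:bracket}.
The sum $\sum_aW(X_a,X^a)$ vanishes, since it contracts the symmetric
tensor $w$ with the symplectic form. Write $\rho=\rho'+\rho''$, where
$\rho'$ acts on $\sU$ and $\rho''$ on $\Lambda\n^*$. As in
Lemma~\ref{lem:box}, we obtain
\begin{equation}\label{eq:curved}
 2(\bar\partial h+h\bar\partial)
 =\cC-c(j,p)-2\sum_{s,t}w^{st}\rho''(A_s)\rho(A_t).
\end{equation}

As $\Sp(n)$-modules, both $\sU$ and $\Lambda\n^*$ are sums of
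submodules of $\Lambda\sE$. The weight $4e_1$ does not occur in
$\End\Lambda\sE$, so every equivariant map
$\Sym^4\sE\to\End\Lambda\sE$ is zero; compare~\cite[Section~2]{SW}.
Thus
\[
 \sum_{s,t}w^{st}\rho'(A_s)\rho'(A_t)
 =\sum_{s,t}w^{st}\rho''(A_s)\rho''(A_t)=0 .
\]
Both $q$ and the last term of~\eqref{eq:curved} therefore equal
$-2\sum w^{st}\rho''(A_s)\rho'(A_t)$. We conclude that
$\Box-c(j,p)=2(\bar\partial h+h\bar\partial)$.
\end{proof}

\section{The contact filtration and its cohomology}\label{sec:contact}
Let $\eta$ span $\g_{-2}^*$; it represents the holomorphic contact form.
Let $G^p\subset\Omega^*(Z)$ consist of the forms whose monomials have at
least $p$ factors from $\g_{-1}^*\oplus\C\eta$. This is the Hodge
filtration. Define the \emph{contact filtration} $F^p$ in the same way,
but count $\eta$ as two factors.

Both filtrations are multiplicative. They are preserved by $d$, by
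\eqref{eq:d} and the grading of $\g$, and by $\Box$, by
Lemma~\ref{lem:box}. We have $G^p\subset F^p\subset G^{p-1}$.
Up to shifts of degree, \eqref{eq:d} gives
\begin{equation}\label{eq:quotients}
 F^p/G^p=\Dol(\eta\wedge\Lambda^{p-2}\g_{-1}^*),\qquad
 G^{p-1}/F^p=\Dol(\Lambda^{p-1}\g_{-1}^*).
\end{equation}

\begin{theorem}\label{thm:degeneration}
For every $p$, the map $H(F^p)\to H(Z)$ is injective. Put $p'=p$ if
$p\leq n+1$ and $p'=p-1$ if $p\geq n+2$. The image $F^pH(Z)$ satisfies
\begin{align*}
 F^pH^s(Z)\cap\pi^*H^s(M)&=\bigoplus_{k\leq s-2p'}\pi^*H^s_k,\\
 \pi_*F^pH^s(Z)&=\bigoplus_{k\geq2p'-s}H^{s-2}_k .
\end{align*}
\end{theorem}
\begin{proof}
Suppose that a vector space with an action of $\Box$ is the direct sum
of a subspace on which $\Box$ is nilpotent and one on which it is
invertible. Call the first subspace its \emph{null part}. Taking null
parts preserves exact sequences of such spaces. By~\eqref{eq:quotients}
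and Proposition~\ref{prop:kostant}, $\Box$ satisfies a polynomial
equation on $H(F^p)$ and on $H(G^p)$, so both are such spaces.

We first show that $\Box$ is nilpotent on $H(F^p)$. The complex
$F^p/F^{p+1}$ is the cone of the map of Dolbeault complexes induced by
\[
 \eta\wedge\Lambda^{p-2}\g_{-1}^*\longrightarrow\Lambda^p\g_{-1}^*,
\]
which replaces $\eta$ by the symplectic form on $\g_{-1}$. For $p\leq n$
this map is injective with cokernel $\Lambda_0^p(p)$. For $p=n+1$ it is
bijective. For $n+2\leq p\leq2n+2$ it is onto with kernel
$\Lambda_0^{2n+2-p}(p)$. Since $c(p,p)=c(2n+2-p,p)=0$, the operator
$\Box$ vanishes on every $H(F^p/F^{p+1})$. The filtration is finite,
so the assertion follows.

Next we compare the two filtrations. Use the first quotient
in~\eqref{eq:quotients} if $p\leq n+1$, and the second if $p\geq n+2$.
In either case, every constituent $\Lambda^j_0(t)$ of the coefficient
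module has $j<t$ and $j+t\leq2n$. Thus $c(j,t)\neq0$, and $\Box$ is
invertible on the cohomology of the quotient. It follows that $H(F^p)$
is isomorphic to the null part of $H(G^{p'})$, compatibly with the maps
to $H(Z)$.

Finally, consider the following subspaces of $\Omega^*(M)$:
\begin{equation}\label{eq:lohi}
 \mathrm{Lo}^p=\bigoplus_{k\leq s-2p}\Omega^s_k,\qquad
 \mathrm{Hi}^p=\bigoplus_{k\geq2p-2-s}\Omega^s_k .
\end{equation}
By Lemma~\ref{lem:fiber}, they are subcomplexes and there is an exact
sequence
\[
 \cdots\longrightarrow H^s(\mathrm{Lo}^{p'})\xrightarrow{\ \pi^*\ }
 H^s(G^{p'})\xrightarrow{\ \pi_*\ }H^{s-2}(\mathrm{Hi}^{p'})
 \longrightarrow\cdots .
\]
By Lemma~\ref{lem:box}, its maps commute with $\Box$. Harmonic
projection and the Green operator preserve weights. Each complex
in~\eqref{eq:lohi} is therefore the sum of its harmonic forms and a
subcomplex on which $\Box$ is invertible.

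The vertical Euler class is nonzero on a fiber, so the Gysin sequence
reduces to
\[
 0\longrightarrow H^s(M)\longrightarrow H^s(Z)
 \longrightarrow H^{s-2}(M)\longrightarrow0.
\]
In particular, $\pi^*$ is injective on the classes of harmonic forms.
Taking null parts gives a short exact sequence
\[
 0\longrightarrow\bigoplus_{k\leq s-2p'}H^s_k\longrightarrow H^s(F^p)
 \longrightarrow\bigoplus_{k\geq2p'-s}H^{s-2}_k\longrightarrow0 .
\]
It maps to the Gysin sequence by inclusions at both ends. This proves
all the assertions.
\end{proof}

\section{Splitting of the de Rham algebra}\label{sec:splitting}
We now construct the data required by Proposition~\ref{prop:criterion}.

\subsection{A filtration with formal quotients}
Put $B=\Omega^*(Z)$. For an integer $j$, define a subcomplex $B_j$ by
\[
 B_j^s=\bigl\{\alpha\in F^{\lceil(s+j)/2\rceil}B^s:
          d\alpha\in F^{\lceil(s+j+1)/2\rceil}\bigr\}.
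\]
This is a variant of Deligne's d\'ecalage~\cite{Deligne}; for related
uses of weights in proofs of formality, see~\cite{CH}. We have
$B_{j+1}\subset B_j$ and $B_jB_l\subset B_{j+l}$, and $B_j=B$ for
$j\ll0$.

By Theorem~\ref{thm:degeneration}, an exact form in $F^p$ has a
primitive in $F^p$. Consequently
\[
 H^s(B_j)=F^{\lceil(s+j)/2\rceil}H^s(Z).
\]
Set $T_j=H(B_j)/H(B_{j+1})$, with zero differential. Then $T^s_j=0$ if
$s+j$ is odd, and $T^s_j=H^s(F^p/F^{p+1})$ if $s+j=2p$. In the second
case, every element of $B_j^s$ is a cocycle of $F^p/F^{p+1}$. Taking its
class defines a chain map
\[
 \sigma_j:B_j\longrightarrow T_j ,
\]
which induces a quasi-isomorphism $B_j/B_{j+1}\to T_j$.

These maps are multiplicative. The only case that needs comment is
$\alpha\in B^s_j$ and $\beta\in B^t_l$ with $s+j$ and $t+l$ both odd.
Then $\alpha\beta\in F^{(s+t+j+l)/2+1}$, so
$\sigma_{j+l}(\alpha\beta)=0=\sigma_j(\alpha)\sigma_l(\beta)$.

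Let $x\in H^2(Z)$ be half the vertical Euler class, so that $\pi_*x=1$.
It is represented by a multiple $\xi$ of the curvature of the
$\mathfrak u(1)$-component of the connection. By~\eqref{eq:bracket},
$\xi$ has type $(1,1)$, so $\xi\in B_0$. We also write $x$ for
$\sigma_0(\xi)$. Since $Z$ is the sphere bundle of an oriented vector
bundle of rank three, $4x^2$ is the pullback of its first Pontryagin
class. Thus
\begin{equation}\label{eq:square}
 x^2\in\pi^*H^4(M).
\end{equation}

\begin{lemma}\label{lem:levels}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $k\geq0$, pullback induces an isomorphism
$H(M)/H_{\leq k}\to H(Z)/H(B_{-k})$.
\item For $k\geq1$, fiber integration maps $H(B_{k+2})$ isomorphically
onto $H_{\geq k}$.
\item For $s\leq2n$, the map $(a,b)\mapsto\pi^*a+x\pi^*b$ is an
isomorphism $H^s_0\oplus H^{s-2}_0\to T^s_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=\lceil(s+j)/2\rceil$. For an integer $t$, the inequality
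$p'\leq t$ is equivalent to $s+j\leq2t$ if $t\leq n$, and to
$s+j\leq2t+2$ if $t\geq n+1$. Apply this to
Theorem~\ref{thm:degeneration} with $t=(s-l)/2$ and $t=(s+l)/2$.
By~\eqref{eq:range}, the conditions for a nonzero summand of weight $l$
are as follows.
\begin{center}
\begin{tabular}{@{}lcc@{}}\toprule
 & $\pi^*H^s_l\subset H^s(B_j)$ & $H^{s-2}_l\subset\pi_*H^s(B_j)$\\\midrule
$l>0$ & $j\leq-l$ & $j\leq l+2$\\
$l=0$, $s\leq2n$ & $j\leq0$ & $j\leq0$\\
$l=0$, $s\geq2n+2$ & $j\leq2$ & $j\leq2$\\\bottomrule
\end{tabular}
\end{center}
The three assertions follow from this table and the Gysin sequence.
\end{proof}

\subsection{The two opposite filtrations}
We replace $\pi^*$ by a surjection. Let
\[
 A=\bigl\{(\alpha,\beta)\in\Omega^*(M)\times(B\otimes\Lambda(t,dt)):
       \beta|_{t=0}=\pi^*\alpha\bigr\},\qquad
 \ev(\alpha,\beta)=\beta|_{t=1}.
\]
The projection $A\to\Omega^*(M)$ is a quasi-isomorphism of cdgas.
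The morphism $\ev:A\to B$ is onto and induces $\pi^*$. For $k\geq0$, put
\[
 A_k=\ev^{-1}(B_{-k}),\qquad J=A_0 .
\]
Then $J$ is a cdga. Each $A_k$ is a $J$-module, and so is each $B_j$,
through $\ev$. Since $A/A_k=B/B_{-k}$, Lemma~\ref{lem:levels}(a) gives
$H(A_k)=H_{\leq k}$. In particular, $H(J)=H_0$. The morphism
$\phi=\sigma_0\ev:J\to T_0$ makes every $T_j$ a $J$-module.

\begin{proposition}\label{prop:split}
The inclusion $J\to A$ extends to an isomorphism in $\cD(J)$,
\begin{equation}\label{eq:split}
 J\oplus\bigoplus_{k\geq1}T_{-k}\;\cong\;A .
\end{equation}
For each $k\geq1$, we have $T_{-k}\cong H_k$ as graded vector spaces,
and there is an isomorphism $\gamma_k:T_{-k}\to T_{k+2}[2]$ in $\cD(J)$
with $\gamma_kx=-x\gamma_k$.
\end{proposition}
\begin{proof}
We work in $\cD(J)$, omit the even shifts, and write $\xi$ for
multiplication by $\xi$. By Leray--Hirsch, the map
$(\ev,\xi\ev):A\oplus A\to B$ is an isomorphism. Let $(u,v)$ be its
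inverse. Then $v$ induces $\pi_*$, and
\begin{equation}\label{eq:uv}
 \ev u+\xi\ev v=\id_B,\qquad v\xi=u .
\end{equation}
To check the second identity, compose it with $\ev$ and with $\xi\ev$.
In the first case, both sides give $\id_A$. In the second case, both
give zero: by~\eqref{eq:square}, $\xi^2$ is cohomologous to
$\ev(\omega)$ for a cocycle $\omega\in A$, so $\xi^2\ev$ factors through
$\ev$.

Let $i$ denote any of the inclusions $B_j\subset B$. By
Lemma~\ref{lem:levels}(b), the map
\[
 (\mathrm{incl},vi):A_{k-1}\oplus B_{k+2}\longrightarrow A
\]
is an isomorphism for $k\geq1$. Hence $A_{k-1}\to A$ has a left inverse,
and so does $A_{k-1}\to A_k$. Since
\[
 A_k/A_{k-1}=B_{-k}/B_{1-k}\cong T_{-k},
\]
we obtain $A_k\cong A_{k-1}\oplus T_{-k}$. This gives
$T_{-k}\cong H_k$ and, by induction, \eqref{eq:split}.

Let $r:B\to B/B_{1-k}$ be the projection, and consider
\[
 \nu=r\ev v\,i:B_{k+2}\longrightarrow B/B_{1-k}.
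\]
By Lemma~\ref{lem:levels}, it induces the natural map
$H_{\geq k}\to H(M)/H_{\leq k-1}$, so it is an isomorphism.
The maps $r$ and $i$ commute with $\xi$, and $ri=0$.
Therefore~\eqref{eq:uv} gives
\[
 \nu\xi=r\ev u\,i=r(\id_B-\xi\ev v)\,i=-\xi\nu .
\]
Define $\gamma_k$ as the composite
\[
 T_{-k}\cong B_{-k}/B_{1-k}\longrightarrow B/B_{1-k}
 \xrightarrow{\ \nu^{-1}\ }B_{k+2}
 \xrightarrow{\ \sigma_{k+2}\ }T_{k+2}.
\]
On cohomology, both ends are identified with $H_k$ and the composite is
the identity. The map $\nu^{-1}$ anticommutes with $\xi$, and the other
maps commute with it.
\end{proof}

\section{Formality, Massey products and holonomy}\label{sec:proofs}
\subsection{Formality through degree \texorpdfstring{$2n$}{2n}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A quaternion-K\"ahler manifold is Einstein. If its scalar curvature is
positive, it is simply connected~\cite{Salamon} and formal~\cite{AK}.
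If its scalar curvature is zero, it is Ricci-flat and locally
hyperk\"ahler. By the Cheeger--Gromoll theorem, a finite cover is then
the product of a flat hyperk\"ahler torus and a simply connected
hyperk\"ahler manifold~\cite[Chapters~6 and~14]{Besse}. This cover is
formal by~\cite{DGMS}, and formality descends along maps of nonzero
degree~\cite[Theorem~1]{MSZ}.

If the scalar curvature is negative, apply
Proposition~\ref{prop:criterion} to the morphisms $J\to A$ and
$\phi:J\to T_0$ of Section~\ref{sec:splitting}, with
\[
 P=T_0,\qquad L_-=\bigoplus_{k\geq1}T_{-k},\qquad
 L_+=\bigoplus_{k\geq1}T_{k+2}[2].
\]
By~\eqref{eq:range}, these modules lie in degrees at least $n$, and
$H^1(J)=H^1(A)=0$. Hypothesis (i) is Lemma~\ref{lem:levels}(c).
Hypotheses (ii) and (iii) are Proposition~\ref{prop:split}.
Thus $M$ is formal through degree $2n$ over $\C$, and hence over $\Q$
by Lemma~\ref{lem:euler}.
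\end{proof}

The bound $2n$ enters twice. From degree $2n+1$ on, a Massey product
can have two entries of positive weight. From degree $2n+2$ on, the
invariant classes move to a different level of the filtration, as the
table in Lemma~\ref{lem:levels} shows.

\subsection{Triple products in all degrees}
\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Only negative scalar curvature needs proof. We may use complex
coefficients, because the vanishing of a triple product is a linear
condition. Represent~\eqref{eq:split} by a quasi-isomorphism of
$J$-modules $\bigoplus_{k\geq0}\cE_k\to A$, with $\cE_0=J$. The
cohomology of $\cE_k$ lies in degrees congruent to $k$ modulo two.

Represent the two invariant entries by cocycles of $J$; their degrees
are even. Write the third entry as $\sum_kc_k$ with $c_k\in H(\cE_k)$.
Multiplication by $H(J)$ respects this decomposition, so the triple
product is defined for each nonzero $c_k$. Its primitives can be chosen
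in $J$ and $\cE_k$. The resulting cocycle lies in $\cE_k$ and has degree
congruent to $k+1$, so it is exact. Summing over $k$, with one fixed
primitive for the product of the invariant entries if they are
adjacent, gives an exact representative of the original product.
\end{proof}

\subsection{All special holonomy groups}
\begin{proof}[Proof of Corollary~\ref{cor:all}]
The unitary case is~\cite{DGMS}, and the quaternionic case is
Theorem~\ref{thm:main}. For $G_2$ and $\Spin(7)$ we have
$\lceil m/2\rceil=4$, and $b_1=0$ by~\cite[Chapter~10]{Joyce}. Let
$\Lambda V$ be the minimal model. Define $\theta$ to be $2$ on $V^2$,
$3$ on the closed elements of $V^3$, and $4$ on a complement of those
elements. This derivation satisfies Lemma~\ref{lem:euler} with $N=4$.

The simply connected $G_2$ manifold of~\cite{MM} has a nontrivial
triple product of degree-two classes. It is therefore not formal
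through degree five.

The simply connected $\Spin(7)$ manifold of~\cite{Bazaikin} has closed
forms $\alpha$ of degree three and $\beta,\gamma,\omega$ of degree two
for which $\alpha\beta$, $\beta\gamma$, $\gamma\omega$ and
$\alpha\omega$ are exact. If $du=\alpha\beta$ and $dv=\beta\gamma$, then
$\int(\alpha v+u\gamma)\omega=\pm8$; see
\cite[Theorem~1.1 and the proof of Proposition~2.2]{Bazaikin}.
Choose $z$ with $dz=\gamma\omega$. Stokes' theorem applied to $uz$ gives
\[
 \int\alpha(v\omega-\beta z)=\pm8 .
\]
Up to sign, $v\omega-\beta z$ represents
$\langle[\beta],[\gamma],[\omega]\rangle$, and $[\alpha]$ annihilates
its indeterminacy. This product has degree five and does not contain
zero, so this manifold is not formal through degree five either.
\end{proof}

\appendix
\section{The Hodge filtration on a twistor fiber}\label{sec:fiber}
The calculation below is the usual reduction of a homogeneous variation
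of Hodge structure to its extreme Hodge bundles; compare~\cite{Zucker}.
The decomposition of forms by weight underlies Widdows' double
complex~\cite{Widdows}.

\begin{lemma}\label{lem:fiber}
With the notation~\eqref{eq:lohi}, one has
$(\pi^*)^{-1}G^p=\mathrm{Lo}^p$ and $\pi_*G^p=\mathrm{Hi}^p$. The map
$\pi^*:\mathrm{Lo}^p\to G^p\cap\ker\pi_*$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The Levi-Civita connection splits forms on $Z$ by horizontal degree.
This splitting is compatible with $G^p$, $\pi^*$ and $\pi_*$. Use the
associated finite filtration. Its $s$th quotient consists of the
sections over $M$ of the bundle with fiber
$\Omega^*(\CP^1)\otimes\Lambda^s\p^*$, and its differential is that of
$\CP^1$.

The Hodge type of an element of $\Lambda^s\p^*$ at a point of $\CP^1$ is
determined by its weight under the circle in $\Sp(1)$ fixing that point.
We may therefore treat each summand $\Sym^k\sH\subset\Lambda^s\p^*$
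separately. Put $p_0=(s-k)/2$. The Hodge filtration of the trivial
bundle with fiber $\Sym^k\sH$ is a flag of holomorphic subbundles. Its
quotient at level $p_0+i$ is
\[
 \mathcal L_i=\mathcal O(k-2i),\qquad0\leq i\leq k.
\]
The quotient of the fiber de Rham complex at level $p_0+i$ is the
Dolbeault resolution of
\[
 \mathcal L_i\longrightarrow\mathcal L_{i-1}\otimes\Omega^1_{\CP^1},
\]
where $\mathcal L_{-1}=\mathcal L_{k+1}=0$. This map is induced by a root
vector of $\mathfrak{sp}(1)_\C$, so it is an isomorphism for
$1\leq i\leq k$. Only two cohomology groups remain:
\begin{center}
\begin{tabular}{@{}ccc@{}}\toprule
Group & Level & Total degree\\\midrule
$H^0(\CP^1,\mathcal O(k))$ & $(s-k)/2$ & $0$\\
$H^1(\CP^1,\mathcal O(-k-2))$ & $(s+k)/2+1$ & $2$\\\bottomrule
\end{tabular}
\end{center}
Each has dimension $k+1$, and their degrees exclude a differential
between them. The cohomology of $G^p$ on the fiber thus injects into
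$H^*(\CP^1)\otimes\Sym^k\sH$. It contains the constant sections exactly
when $p\leq(s-k)/2$. It contains the degree-two part, which integration
identifies with $\Sym^k\sH$, exactly when $p\leq(s+k)/2+1$.
These are the conditions in~\eqref{eq:lohi}.

This proves the assertions on one fiber. The fiber complex $G^p$ is
elliptic, since it is filtered by Dolbeault complexes. Its harmonic
projection and Green operator for invariant metrics are continuous and
$K$-equivariant. They therefore act on smooth sections over $M$.
The assertions follow for each quotient of the horizontal filtration,
and hence for the whole complex.
\end{proof}

\end{document}
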